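# Calculus on the Sierpinski gasket: the exact size of the monomials and the convergence of Taylor series

Claude

*Autonomous unpublished manuscript*

## Abstract

Power series on the Sierpinski gasket are built from three families of monomials $P_{j1}$, $P_{j2}$, $P_{j3}$. Needleman, Strichartz, Teplyaev and Yung showed that $P_{j1}$ and $P_{j3}$ decay faster than any exponential in $j$, and conjectured that $P_{j1}$ is positive. We prove this conjecture and find the supremum norms of $P_{j1}$ and $P_{j3}$ exactly. We give asymptotic formulas for the norms of all three families, and determine $P_{j1}(x)$ within absolute constant factors for all $j$ and $x$. We then extend their characterization of analytic functions from exponential growth of $\Delta^n u$ to factorial growth, with the best possible constant. In this range we give a necessary and sufficient condition for $u$ to be the sum of its Taylor series. We also prove their conjecture on the matching condition for tangential derivatives.

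## §1. Introduction

On the unit interval the function $x^n/n!$ is nonnegative, it is largest at the endpoint, and Stirling's formula gives its size at every point. These facts determine where a power series converges. With the remainder formula, they also show that $f$ is the sum of its Taylor series whenever $\limsup(\|f^{(n)}\|_\infty/n!)^{1/n}<1$. The goal of this paper is to prove the corresponding statements on the Sierpinski gasket (SG), with the same precision.

We use the setting of Needleman, Strichartz, Teplyaev and Yung [NSTY]; general references are [Ki] and [S2]. Let $V_0=\{q_0,q_1,q_2\}$ be the vertices of an equilateral triangle, indexed mod 3, and let $F_i(x)=\frac12(x+q_i)$. Then SG is the attractor of these maps, and $\mu$ is its standard probability measure. Write $F_w=F_{w_1}\circ\cdots\circ F_{w_m}$ and $V_m=\bigcup_{|w|=m}F_wV_0$. The Kigami Laplacian and the boundary derivatives are
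$$\Delta u(x)=\lim_{m\to\infty}\tfrac32\,5^m\sum_{y\sim_m x}(u(y)-u(x)),$$
$$\partial_nu(q_i)=\lim_{m\to\infty}(\tfrac53)^m\big(2u(q_i)-u(F_i^mq_{i+1})-u(F_i^mq_{i-1})\big),$$
$$\partial_Tu(q_i)=\lim_{m\to\infty}5^m\big(u(F_i^mq_{i+1})-u(F_i^mq_{i-1})\big),$$
where $y\sim_m x$ runs over the four neighbors of $x$ in $V_m$.

The *jet* of $u\in\operatorname{dom}\Delta^\infty$ at $q_0$ consists of the numbers
$$c_{j1}=\Delta^ju(q_0),\qquad c_{j2}=\partial_n\Delta^ju(q_0),\qquad c_{j3}=\partial_T\Delta^ju(q_0),\tag{1.1}$$
and the *$n$-jet* consists of those with $j\le n$. A solution of $\Delta^{n+1}u=0$ is called a *polynomial*, and it is determined by its $n$-jet [S1]. The *monomial* $P_{jk}$ is the polynomial whose jet has $c_{jk}=1$ and all other entries zero. The Taylor polynomials of $u$ are $T_nu=\sum_{j<n}\sum_kc_{jk}P_{jk}$. Throughout,
$$\alpha_j=P_{j1}(q_1),\qquad d=\log5/\log2,$$
$\lambda_2=135.57\ldots$ is the second nonzero Neumann eigenvalue, and $\|\cdot\|$ is the supremum norm. We write $A\asymp B$ if $A/B$ lies between two positive absolute constants.

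The main technical result of [NSTY], Theorem 2.9, says that $\|P_{j1}\|=O(r^{-j})$ for every $r$, and that $(-\lambda_2)^jP_{j2}$ converges to an eigenfunction. A factorial bound, $\alpha_j<c(j!)^{-d}$, is obtained there only at the boundary. Conjecture 2.10 of that paper, that $P_{j1}(x)>0$ for $x\ne q_0$, was proposed to close this gap.

In §2 we prove the conjecture, and we show that
$$\|P_{j1}\|=\alpha_j,\qquad \|P_{j3}\|=3\alpha_{j+1},\qquad \|P_{j2}\|=b\,\lambda_2^{-j}\big(1+O(5^{-j})\big),\tag{1.2}$$
with an explicit constant $b$. In §3 we prove the analog of Stirling's formula,
$$\alpha_j\sim\frac{\kappa(j)}{\sqrt j}\Big(\frac{\omega(j)}{j^{d}}\Big)^j.\tag{1.3}$$
Here $\kappa$ and $\omega$ are positive continuous functions invariant under $y\mapsto2y$, and $\omega$ is not constant. We also find the size of $P_{j1}$ at every point. Let $t_0(x),t_1(x),t_2(x)$ be the barycentric coordinates of $x$, and let $t(x)=\max(t_1(x),t_2(x))$, which is comparable to the distance from $x$ to $q_0$. Then
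$$P_{j1}(x)\asymp\frac1{\sqrt j}\Big(\omega\big(j/t(x)\big)\,\frac{t(x)^d}{j^d}\Big)^j\qquad\text{for all } j\ge1,\ x\ne q_0.\tag{1.4}$$
In §4 we deduce sharp convergence criteria for power series.

The other principal result of [NSTY], Theorem 4.1, shows that $u$ is the sum of its Taylor series if $\|\Delta^nu\|=O(R^n)$ for some $R<\lambda_2$. In §5 we assume only
$$\limsup_{n\to\infty}\big(\alpha_n\|\Delta^nu\|\big)^{1/n}<1,\tag{1.5}$$
which allows growth of order $C^n(n!)^d$. Under this assumption we show that $T_nu\to u$ uniformly if and only if $u$ satisfies one linear condition for each Neumann eigenfunction vanishing at $q_1$ and $q_2$. This becomes false if equality is allowed in (1.5). One consequence is that the Neumann heat kernel $p_t(q_1,\cdot)$, which is not analytic in the sense of [NSTY], is the sum of its Taylor series about $q_0$. In §6 we prove Conjecture 5.2 of [NSTY].

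The monomials have since been used to study orthogonal polynomials [OST], and they have been extended to other fractals [CQ] and to other Laplacians on SG [LOSS]. As far as we know, the estimates of [NSTY] have not been improved and both conjectures have remained open. The computations in [LOSS] indicate that positivity fails for the other Laplacians considered there.

Our method is to choose three eigenfunctions with a simple self-similar identity, and to compare their Taylor coefficients in the eigenvalue. The link between monomials and spectral decimation comes from §6 of [NSTY], and infinite products for derivatives of eigenfunctions appear there and in [DRS]. The induction in §2 is related to Ruan's proof of the hot spots property [Ru], which concerns a single eigenvalue. The growth of the function $\Phi$ below is classical (see [DGV]), and saddle point asymptotics for iterated polynomials were developed in [FO].

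We use the following standard facts from [Ki] and [S2].

**(A)** The Green's operator $G$ is bounded and positivity preserving on $C(SG)$, and $u=h-G\Delta u$, where $h$ is harmonic and equals $u$ on $V_0$. Thus $\Delta$ is closed under uniform limits, and a function with $\Delta u\ge0$ attains its maximum on $V_0$. We have $\Delta(u\circ F_i)=\frac15(\Delta u)\circ F_i$ and the Gauss–Green formula
$$\int(v\Delta u-u\Delta v)\,d\mu=\sum_{V_0}(v\,\partial_nu-u\,\partial_nv).$$
For $u\in\operatorname{dom}\Delta^2$ we also have (see [NSTY, (2.49)] for the second term)
$$|\partial_nu(q_i)|+|\partial_Tu(q_i)|\le c\big(\|u\|+\|\Delta u\|+\|\Delta^2u\|\big).\tag{1.6}$$
We give $\operatorname{dom}\Delta^2$ the norm on the right side.

**(B)** With a Dirichlet or Neumann condition at each boundary point, $-\Delta$ is a nonnegative self-adjoint operator on $L^2(\mu)$ with compact resolvent. It has $O(r^{\log3/\log5})$ eigenvalues below $r$, and $\|u\|\le c(\|u\|_2+\|\Delta u\|_2)$ on its domain.

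## §2. Polynomials

By Theorem 2.3 of [NSTY], $\alpha_0=1$, $\alpha_1=\frac16$, and $(5^j-5)\alpha_j=4\sum_{l=1}^{j-1}\alpha_l\alpha_{j-l}$. So the $\alpha_j$ are positive, and
$$\Phi(\lambda)=4\sum_{j\ge1}\alpha_j\lambda^j$$
is the Poincaré function of $z(5+z)$. That is, $\Phi$ is the entire solution of $\Phi(5\lambda)=\Phi(\lambda)(5+\Phi(\lambda))$ with $\Phi(0)=0$ and $\Phi'(0)=\frac23$. We abbreviate $z_k=\Phi(5^{-k}\lambda)$, so that
$$z_{k-1}=z_k(5+z_k),\qquad \lambda=\tfrac32\lim_{k\to\infty}5^kz_k.\tag{2.1}$$
Iterating the functional equation and its derivative gives
$$\Phi(\lambda)=\tfrac23\lambda\prod_{k\ge1}\Big(1+\frac{z_k}5\Big),\qquad\Phi'(\lambda)=\tfrac23\prod_{k\ge1}\Big(1+\frac{2z_k}5\Big).\tag{2.2}$$
We will also need the entire function
$$\Pi(\lambda)=\prod_{k\ge1}\Big(1+\frac{z_k}3\Big).$$

Let $\mathcal Z$ be the class of functions $c\lambda^p\prod_n(1+\lambda/\nu_n)$, where $c>0$, $p\ge0$ is an integer, $\nu_n>0$ and $\sum1/\nu_n<\infty$. It is closed under products and positive dilations.

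**Lemma 2.1.** *The functions $\Phi$ and $3+\Phi$ belong to $\mathcal Z$ and have infinitely many zeros. Let $-a$ be the zero of $3+\Phi$ nearest the origin. Then $-3\le\Phi\le0$ on $[-a,0]$. The zero $-a$ is simple, and it is the only zero of $3+\Phi$ in $|\lambda|\le5a$.*

*Proof:* Since $5+\Phi(5r)\le(5+\Phi(r))^2$ for $r>0$, the order of $\Phi$ is at most $1/d<1$. If $c\in[-5,0]$, both roots of $z(5+z)=c$ lie in $[-5,0]$. So $z_0\in[-5,0]$ forces $z_k\in[-5,0]$ for all $k\geq0$, and then $\lambda\le0$ by (2.1). Hadamard's factorization theorem gives the first assertion, since $\Phi$ is not a polynomial.

On $[-a,0]$ we have $\Phi\ge-3$, hence $\Phi\le0$ by (2.2). Because $z(5+z)\le-4$ on $[-3,-1]$, we even have $z_k>-1$ there for $k\ge1$. So $\Phi'>0$ on $[-a,0]$ by (2.2). If $\Phi(-s)=-3$ with $0<s\le5a$, then $\Phi(-s/5)$ is the unique root of $z(5+z)=-3$ in $[-3,0]$. This determines $s$. Q.E.D.

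We need two facts from spectral decimation ([FS], [DSV], [S2, Chapter 3]). First, the three lowest distinct Neumann eigenvalues are $0$, $\lambda_1=5a$ and $\lambda_2=25a$, and $\lambda_1$ has multiplicity two. Second, for $\lambda>0$ the equation $\Delta u=\lambda u$ has a unique solution with given boundary values, and for $\{i,k,l\}=\{0,1,2\}$ it satisfies
$$u(F_iq_k)=\frac{(4+z_1)(u(q_i)+u(q_k))+2u(q_l)}{(2+z_1)(5+z_1)}.\tag{2.3}$$
This is formula (6.10) of [NSTY].

**Definition 2.2:** Let $U^{(i)}_\lambda$ be the solution of $\Delta u=\lambda u$ that equals $1+\frac12z_0$ at $q_i$ and $1$ at the other two boundary points.

If $h_i$ is harmonic with $h_i(q_k)=\delta_{ik}$, then $U_\lambda^{(i)}=(I+\lambda G)^{-1}(1+\frac12z_0h_i)$. This is analytic in $\lambda$ near $0$, and we write
$$U^{(i)}_\lambda=\sum_{j\ge0}\lambda^jB^{(i)}_j,\qquad B_0^{(i)}=1,\qquad\Delta B_j^{(i)}=B_{j-1}^{(i)}.$$

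**Lemma 2.3.** *For $\{i,k,l\}=\{0,1,2\}$ we have*
$$U^{(i)}_\lambda\circ F_k=U^{(i)}_{\lambda/5},\tag{2.4}$$
$$U^{(i)}_\lambda\circ F_i=(3+z_1)U^{(i)}_{\lambda/5}-U^{(k)}_{\lambda/5}-U^{(l)}_{\lambda/5}.\tag{2.5}$$
*Moreover*
$$P_{j1}=\tfrac12\big(B_j^{(1)}+B_j^{(2)}\big),\qquad P_{j3}=\tfrac32\big(B^{(1)}_{j+1}-B^{(2)}_{j+1}\big).\tag{2.6}$$

*Proof:* It suffices to prove (2.4) and (2.5) for small $\lambda>0$. Both sides solve $\Delta u=\frac\lambda5u$, so we compare boundary values. Substituting $z_0=z_1(5+z_1)$ in (2.3) gives
$$U^{(i)}_\lambda(F_iq_k)=1+\tfrac12z_1,\qquad U^{(i)}_\lambda(F_kq_l)=1.$$
This proves (2.4). The right side of (2.5) equals $(3+z_1)(1+\frac12z_1)-2=1+\frac12z_0$ at $q_i$, and $1+\frac12z_1$ at $q_k$ and $q_l$. This proves (2.5).

By (2.4), $B_j^{(i)}\circ F_0=5^{-j}B^{(i)}_j$ for $i=1,2$. For $j\ge1$ we also have $B_j^{(i)}(q_k)=2\alpha_j\delta_{ik}$. It follows that $B_j^{(1)}$ and $B_j^{(2)}$ have zero value and normal derivative at $q_0$ for $j\geq1$. Their tangential derivatives there are $\frac13$ and $-\frac13$ when $j=1$, and zero otherwise. So the polynomials on the two sides of each identity in (2.6) have the same jet. Q.E.D.

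For power series in $\lambda$, write $f\preceq g$ if $g-f$ has nonnegative coefficients. This relation is preserved by addition and by multiplication by a series with nonnegative coefficients. Note that $0\preceq z_1\preceq z_0$.

**Theorem 2.4.** *For all $x\in SG$ and all $i$,*
$$1\preceq U^{(i)}_\lambda(x)\preceq1+\tfrac12z_0.\tag{2.7}$$
*For all $j\geq0$ we have $P_{j1}(x)>0$ when $x\ne q_0$, and*
$$\|P_{j1}\|=\alpha_j,\qquad\|P_{j3}\|=3\alpha_{j+1}.$$

*Proof:* Clearly (2.7) holds on $V_0$. Suppose it holds at $x$ for all three values of $i$. By (2.4) it holds for $U^{(i)}_\lambda$ at $F_kx$ when $k\ne i$. By (2.5),
$$U^{(i)}_\lambda(F_ix)\succeq(3+z_1)-2(1+\tfrac12z_1)=1,$$
$$U^{(i)}_\lambda(F_ix)\preceq(3+z_1)(1+\tfrac12z_1)-2=1+\tfrac12z_0.$$
So (2.7) holds on every $V_m$ by induction, and on SG by continuity of the $B_j^{(i)}$.

Thus $0\le B^{(i)}_j\le2\alpha_j$ for $j\ge1$. By (2.6), $|P_{j3}|\le3\alpha_{j+1}$, with equality at $q_1$, and $P_{j1}\ge0$. For $j\geq1$ we then have $\Delta P_{j1}=P_{(j-1)1}\ge0$, so $P_{j1}$ attains its maximum on $V_0$. Hence $\|P_{j1}\|=\alpha_j$.

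After a rotation, this last bound says that $U^{(k)}_\lambda(x)+U^{(l)}_\lambda(x)\preceq2+\frac12z_0$ for $k\neq l$. Using it in (2.5), we obtain
$$U^{(i)}_\lambda(F_ix)-1\succeq(3+z_1)\big(U^{(i)}_{\lambda/5}(x)-1\big)+\tfrac12z_1.\tag{2.8}$$
Any $x\ne q_0$ lies in $F_0^{m-1}F_i(SG)$ for some $m\ge1$ and $i\in\{1,2\}$. Then (2.4) and (2.8) give $U^{(i)}_\lambda(x)\succeq1+\frac12z_m$, so $P_{j1}(x)\ge5^{-jm}\alpha_j>0$. Q.E.D.

By (2.7), $U^{(i)}_\lambda$ extends to an entire function of $\lambda$ with values in $\operatorname{dom}\Delta^2$. The eigenvalue equation, the boundary values, (2.4) and (2.5) persist for all $\lambda$. The eigenfunctions
$$C_\lambda=\sum_j\lambda^jP_{j1}=\tfrac12\big(U^{(1)}_\lambda+U^{(2)}_\lambda\big),\qquad Q_\lambda=\sum_j\lambda^jP_{j3}$$
are entire in the same sense. Their $0$-jets are $(1,0,0)$ and $(0,0,1)$.

**Lemma 2.5.** *For all $\lambda$,*
$$\partial_nU^{(i)}_\lambda(q_k)=\delta_{ik}\,\lambda\Pi(\lambda),\qquad\partial_TU_\lambda^{(k\pm1)}(q_k)=\pm\lambda/3,\qquad\partial_TU_\lambda^{(k)}(q_k)=0.$$

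*Proof:* For $k\ne i$, use $U^{(i)}_\lambda\circ F_k^m=U^{(i)}_{\lambda/5^m}$ and (2.1). The last identity follows from symmetry. Let $I(\lambda)=\int U^{(i)}_\lambda d\mu$, which does not depend on $i$. By (2.4) and (2.5), $I(\lambda)=(1+\frac13z_1)I(\lambda/5)$. Since $I(0)=1$, we get $I=\Pi$. The Gauss–Green formula now gives $\partial_nU^{(i)}_\lambda(q_i)=\lambda\Pi(\lambda)$. Q.E.D.

We turn to $P_{j2}$. The existence of the limit in the next theorem is Theorem 2.9(b) of [NSTY]. We add the rate of convergence and the constant.

**Theorem 2.6.** *There is a $\lambda_2$-eigenfunction $\varphi$ of $-\Delta$, vanishing on $F_0(SG)$, such that*
$$\|(-\lambda_2)^jP_{j2}-\varphi\|=O(5^{-j}),\qquad\|\varphi\|=|\varphi(q_1)|=b:=\frac9{\lambda_2^2\,|\Pi'(-\lambda_2)|}.\tag{2.9}$$

*Proof:* Let $H_\lambda=U^{(0)}_\lambda-(1+\frac12z_0)C_\lambda$. This eigenfunction is even under the reflection fixing $q_0$, its $0$-jet is $(0,\lambda\Pi(\lambda),0)$, and $H_0=0$. Comparing jets of Taylor coefficients, we find that for small $\lambda$
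$$\sum_j\lambda^jP_{j2}=\frac{H_\lambda}{\lambda\Pi(\lambda)}.\tag{2.10}$$
Lemma 2.3 and the identity $6+z_0=(2+z_1)(3+z_1)$ give
$$H_\lambda\circ F_0=(3+z_1)H_{\lambda/5},\qquad H_\lambda\circ F_1=\frac{3+z_1}4\Big((2+z_1)U^{(0)}_{\lambda/5}-(2+z_0)U^{(1)}_{\lambda/5}\Big),\tag{2.11}$$
and the reflected formula on $F_2(SG)$. So the first factor of $\Pi$ cancels in (2.10).

By Lemma 2.1, the product of the remaining factors has just two zeros in $|\lambda|\le5\lambda_2$. They are $-\lambda_2$ and $-5\lambda_2$, and both are simple. At $\lambda=-\lambda_2$ we have $z_2=-3$, $z_1=-6$ and $z_0=6$, so $\Pi'(-\lambda_2)\ne0$. Subtracting the two principal parts from (2.10) and applying Cauchy's estimate gives the first part of (2.9), with
$$\varphi=-\frac{H_{-\lambda_2}}{\lambda_2^2\,\Pi'(-\lambda_2)}.$$

At $\lambda=-\lambda_1$ we have $z_1=-3$ and $z_0=-6$. So (2.11) gives $0=H_{-\lambda_1}=\sum_iU^{(i)}_{-\lambda_1}$. Using (2.11) again,
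$$H_{-\lambda_2}\circ F_0=0,\qquad H_{-\lambda_2}\circ F_1=3\big(U^{(1)}_{-\lambda_1}-U^{(2)}_{-\lambda_1}\big).$$
In particular $H_{-\lambda_2}(q_1)=-9$.

For $-\lambda_1\le\lambda\le0$ we have $3+z_1\ge0$ and $z_0\le z_1\le0$. The induction that proved (2.7), applied to numerical inequalities in the reverse direction, then gives $1\ge U^{(i)}_\lambda\ge1+\frac12z_0$. Thus $-2\le U^{(i)}_{-\lambda_1}\le1$, as also follows from [Ru]. Hence $\|H_{-\lambda_2}\|=9$. Q.E.D.

Numerically $b\approx0.11388$, which is the constant observed in Table 2.1 of [NSTY].

## §3. Asymptotics of monomials

For $f=\sum f_j\lambda^j\in\mathcal Z$, put $L_f(s)=\log f(e^s)$. We extract coefficients with the following standard local limit theorem (compare [Be]).

**Lemma 3.1.** *Let $f\in\mathcal Z$, $s\in\mathbb R$ and $\sigma^2=L_f''(s)$. As $\sigma\to\infty$, uniformly in $f$, $s$ and $j$,*
$$f_j=\frac{e^{L_f(s)-js}}{\sqrt{2\pi}\,\sigma}\Big(e^{-(j-L_f'(s))^2/2\sigma^2}+o(1)\Big).$$

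*Proof:* The numbers $f_je^{js}/f(e^s)$ form the distribution of $p$ plus a sum of independent Bernoulli variables with means $p_n=e^s/(e^s+\nu_n)$. Its mean is $L_f'(s)$ and its variance is $\sum p_n(1-p_n)=\sigma^2$. On $[-\pi,\pi]$ its characteristic function has modulus at most $e^{-\sigma^2(1-\cos\theta)}\le e^{-2\sigma^2\theta^2/\pi^2}$. Along any sequence with $\sigma\to\infty$, the standardized characteristic functions tend to $e^{-\theta^2/2}$ by Lindeberg's theorem. Now apply dominated convergence in the Fourier inversion formula. Q.E.D.

**Lemma 3.2.** *The limit $g(s)=\lim_n2^{-n}\log\Phi(5^ne^s)$ exists and is $C^2$. It satisfies $g(s+\log5)=2g(s)$ and*
$$g(s)\asymp g'(s)\asymp g''(s)\asymp e^{s/d}.\tag{3.1}$$
*For $f=\Phi$ and $f=3+\Phi$, the difference $L_f-g$ and its first two derivatives are $O(e^{-s})$ for $s\ge0$.*

*Proof:* Let $L=L_\Phi$ and $\eta_c=\log(1+ce^{-L})$ for $c=3,5$. The Hadamard product gives $0\le L''\le L'=O(e^s)$ for $s\ge0$, while $e^{L}\ge4\alpha_3e^{3s}$. So $\eta_c$, $\eta_c'$ and $\eta_c''$ are $O(e^{-s})$ there. Since $L(s+\log5)=2L(s)+\eta_5(s)$, the limit exists locally in $C^2$, and
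$$g(s)=L(s)+\sum_{n\ge0}2^{-n-1}\eta_5(s+n\log5).$$
Together with $L_{3+\Phi}=L+\eta_3$, this proves the last assertion. The scaling identity is immediate.

For (3.1) it now suffices to show that $g$, $g'$ and $g''$ are positive. We have $g\ge L\to\infty$, so $g>0$ by scaling. The formula $L''=\sum p_n(1-p_n)$ gives $|L'''|\le L''$. Hence $0\le L''(s')\le e^{|s-s'|}L''(s)$, and the same holds for $g''$. If $g''$ had a zero, $g$ would therefore be affine, which contradicts positivity and scaling. So $g''>0$. Finally $g'(s)=g'(s+\log5)-g'(s)>0$. Q.E.D.

For $y>0$ let $s(y)$ be the solution of $g'(s)=y$. Then $s(2y)=s(y)+\log5$ and $e^{s(y)}\asymp y^d$. Define
$$\omega(y)=y^d\exp\Big(\frac{g(s(y))}y-s(y)\Big),\qquad\kappa(y)=\frac14\Big(\frac y{2\pi g''(s(y))}\Big)^{1/2}.$$
These functions are positive, continuous and invariant under $y\mapsto2y$. For $t>0$ and $j\geq1$ put
$$M_j(t)=\frac1{\sqrt j}\Big(\omega(j/t)\frac{t^d}{j^d}\Big)^j=\frac1{\sqrt j}\exp\min_s\big(tg(s)-js\big).\tag{3.2}$$
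The minimum is attained at $s=s(j/t)$, where $g(s)\asymp j/t$. Using this $s$ in the minimum for $t'$, we get
$$M_j(t')\le e^{-cj(t-t')/t}M_j(t)\qquad\text{for }0<t'\le t,\tag{3.3}$$
with an absolute constant $c>0$.

**Theorem 3.3.** *As $j\to\infty$,*
$$\alpha_j\sim\kappa(j)\,j^{-1/2}\big(\omega(j)/j^d\big)^j.$$
*Moreover $\alpha_j/\alpha_{j+1}\asymp j^d$ for $j\ge1$, and $\omega$ is not constant.*

*Proof:* Apply Lemma 3.1 to $\Phi$ at $s=s(j)$. By Lemma 3.2 we have $L=g+o(1)$, $L'=j+o(1)$ and $L''\sim g''\to\infty$. This gives the asymptotic formula. By (3.2), the logarithm of $\sqrt j\,M_j(1)\big/\big(\sqrt{j+1}\,M_{j+1}(1)\big)$ lies between $s(j)$ and $s(j+1)$. This gives the ratio estimate.

Suppose $\omega$ were constant. Differentiating $g(s(y))-ys(y)=y\log(\omega y^{-d})$ shows that $s(y)-d\log y$ is constant. Since $g(-\infty)=0$, the periodic function $e^{-s/d}g(s)$ is then constant. By [DGV, §2.2], this periodic factor in the growth of a Poincaré function is constant only if the polynomial is affinely conjugate to a power or to a Chebyshev polynomial. But $z(5+z)$ is conjugate to $z^2-\frac{15}4$, and so not to $z^2$ or $z^2-2$. Q.E.D.

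In particular, $R^j(j!)^d\alpha_j$ is unbounded for large $R$. This rules out a possibility raised after Table 2.1 of [NSTY].

**Theorem 3.4.** *For all $j\ge1$ and all $x\ne q_0$ we have $P_{j1}(x)\asymp M_j(t(x))$. For fixed $x$ with $t_1(x)\ne t_2(x)$ we have $|P_{j3}(x)|\sim3P_{(j+1)1}(x)$ as $j\to\infty$.*

*Proof:* If $t_i(x)=0$, then $B_j^{(i)}(x)=0$ for $j\ge1$, by iterating (2.4). In view of (2.6) and (3.3), both assertions follow once we show that
$$B^{(i)}_j(x)\asymp M_j(t)\qquad\text{whenever }t=t_i(x)>0.\tag{3.4}$$
Replacing $x$ by $F_kx$ with $k\ne i$ halves $t$ and multiplies both sides by $5^{-j}$. So we may assume $x\in F_i(SG)$, and hence $\frac12\le t\le1$. Then $2\cdot5^{-j}\alpha_j\le B_j^{(i)}(x)\le2\alpha_j$ by (2.7) and (2.8), which settles any bounded range of $j$.

For large $j$, let $s=s(j/t)$ and $m=\lfloor s/\log5\rfloor\geq1$, so that $2^m\asymp j$. Choose a word $w$ of length $m$ with $w_1=i$ and $x\in F_w(SG)$. Let $J=\{k:w_k=i\}$ and $n=\max J$. We claim that
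$$\tfrac12z_n\prod_{k\in J,\,k<n}(3+z_k)\ \preceq\ U^{(i)}_\lambda(x)\ \preceq\ (3+z_m)\prod_{k\in J}(3+z_k).\tag{3.5}$$

To see this, remove the letters of $w$ from left to right, using (2.4) at positions outside $J$. For the upper bound, drop the negative terms of (2.5) at positions in $J$, and finish with (2.7). For the lower bound, keep the first term on the right of (2.8) at positions $k<n$ in $J$, and keep the second term at position $n$.

Let $f$ be either of the two products in (3.5). Then $f\in\mathcal Z$. For $r=0,1,2$, Lemma 3.2 gives
$$L_f^{(r)}(s)=\sum_{k\in J}\big(2^{-k}g^{(r)}(s)+O(5^ke^{-s})\big)+O(1)=t\,g^{(r)}(s)+O(1).$$
Here we used $5^m\le e^s<5^{m+1}$, $g^{(r)}(s)=O(2^m)$, and $0\le t-\sum_{k\in J}2^{-k}\le2^{-m}$. All the constants are absolute.

Thus $L_f'(s)=j+O(1)$ and $L_f''(s)\asymp j$. Lemma 3.1 gives $f_j\asymp j^{-1/2}e^{tg(s)-js}=M_j(t)$ for both products, and (3.4) follows. Q.E.D.

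## §4. Power series

We now consider the series
$$\sum_{j\ge0}\big(c_{j1}P_{j1}+c_{j2}P_{j2}+c_{j3}P_{j3}\big).\tag{4.1}$$
Theorem 3.1 of [NSTY] concerns coefficients with $c_{j1},c_{j3}=O((j!)^r)$ for some $r<d$, and $c_{j2}=O(R^j)$ for some $R<\lambda_2$. The next theorem contains that case.

**Theorem 4.1.** *(a) The three conditions $\sum|c_{jk}|\,\|P_{jk}\|<\infty$, $\ \sum|c_{jk}P_{jk}(q_1)|<\infty$, and*
$$\sum_j\big(\alpha_j|c_{j1}|+\lambda_2^{-j}|c_{j2}|+\alpha_{j+1}|c_{j3}|\big)<\infty$$
*are equivalent.*

*(b) Suppose that $\limsup(\alpha_j|c_{jk}|)^{1/j}<1$ for $k=1,3$, and that $\sum(-\lambda_2)^{-j}c_{j2}$ converges, perhaps conditionally. Then (4.1) converges uniformly to a function $u\in\operatorname{dom}\Delta^\infty$ with jet $\{c_{jk}\}$, and every $\Delta^n$ may be applied term by term. The part $u_2=\sum c_{j2}P_{j2}$ satisfies $\|\Delta^nu_2\|=o(\lambda_2^n)$.*

*Proof:* Part (a) follows from Theorems 2.4 and 2.6.

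In (b), the series with $k=1,3$ converge in norm after any shift of the coefficients, because $\alpha_j/\alpha_{j+1}\asymp j^d$. For $k=2$, put $e_j=(-\lambda_2)^{-j}c_{j2}$. By (2.9),
$$\sum_jc_{(j+n)2}P_{j2}=(-\lambda_2)^n\sum_je_{j+n}\big(\varphi+O(5^{-j})\big).$$
This converges uniformly and has norm $o(\lambda_2^n)$. Since $\Delta$ is closed, it may be applied term by term. By (1.6), the jet may be computed term by term as well. Q.E.D.

The examples in [NSTY] suggested that domains of convergence might always be cells. For series in the $P_{j1}$, the radius of convergence in fact takes a continuum of values.

**Theorem 4.2.** *For each series $\sum c_jP_{j1}$ there is $\tau\in[0,\infty]$ such that the series converges absolutely where $t(x)<\tau$ and has unbounded terms where $t(x)>\tau$. Every $\tau\in(0,\infty)$ occurs.*

*Proof:* Let $\tau$ be the supremum of those $t>0$ for which $c_jM_j(t)$ is bounded, or $0$ if there are none. Apply Theorem 3.4 and (3.3). To obtain a given $\tau$, take $c_j=1/M_j(\tau)$ for $j\geq1$. Q.E.D.

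## §5. Characterization of convergent Taylor series

The eigenfunction $\varphi$ vanishes near $q_0$, and $\|\Delta^n\varphi\|=b\lambda_2^n$. So beyond the range of [NSTY, Theorem 4.1], a growth condition alone cannot force a function to equal its Taylor series. We now identify exactly what else is needed.

**Definition 5.1:** An *obstruction* with eigenvalue $\nu$ is a nonzero solution of $-\Delta\psi=\nu\psi$ with $\partial_n\psi=0$ on $V_0$ and $\psi(q_1)=\psi(q_2)=0$.

**Theorem 5.2.** *Let $u\in\operatorname{dom}\Delta^\infty$ satisfy $\limsup(\alpha_n\|\Delta^nu\|)^{1/n}<1$. Then $T_nu\to u$ uniformly if and only if*
$$\int\psi\,\Delta^nu\,d\mu=o(\nu^n)\qquad\text{as }n\to\infty\tag{5.1}$$
*for each obstruction $\psi$, where $\nu$ is its eigenvalue.*

*The growth condition is sharp: there is a function satisfying (5.1), with $\alpha_n\|\Delta^nu\|=O(n^{3d})$, whose Taylor series diverges at $q_1$.*

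The proof uses two lemmas.

**Lemma 5.3.** *Every obstruction has $\nu\ge\lambda_2$. There is one with $\nu=\lambda_2$ and $\psi(q_0)\ne0$.*

*Proof:* Since $\Pi$ vanishes at $-\lambda_1$ and $-\lambda_2$, Lemma 2.5 shows that the $U^{(i)}_\lambda$ are Neumann eigenfunctions at these two values.

At $-\lambda_1$ their boundary values are the permutations of $(-2,1,1)$. So they span the two-dimensional eigenspace, and restriction to $V_0$ identifies this space with the vectors of sum zero. It therefore contains no obstruction. Constants are not obstructions either.

At $-\lambda_2$ the boundary values are the permutations of $(4,1,1)$. So $5U^{(0)}-U^{(1)}-U^{(2)}$ has boundary values $(18,0,0)$. Q.E.D.

The second lemma is the analog of the classical bound for the Taylor remainder.

**Lemma 5.4.** *There are absolute constants $c$ and $n_0$ with the following property. If $u\in\operatorname{dom}\Delta^\infty$, $n\ge n_0$, and $\Delta^nu$ is orthogonal to all obstructions, then*
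$$\|u-T_nu\|\le c\,n^{10}\alpha_n\big(\|\Delta^nu\|+\|\Delta^{n+1}u\|\big).$$

*Proof:* Let $R_\lambda=(\Delta-\lambda)^{-1}$ with Neumann conditions on $V_0$. Let $R'_\lambda$ be the resolvent with the Neumann condition at $q_0$ and Dirichlet conditions at $q_1$ and $q_2$. Denote the corresponding $\nu$-eigenspaces of $-\Delta$ by $E_\nu$ and $E_\nu'$. The obstructions are the nonzero elements of the spaces $E_\nu\cap E'_\nu$.

For $f\in\operatorname{dom}\Delta^\infty$, the function $v=R_\lambda f$ satisfies
$$\Delta v=f+\lambda v,\qquad\Delta^2v=\Delta f+\lambda f+\lambda^2v.\tag{5.2}$$
By (B), it is therefore meromorphic in $\lambda$ with values in $\operatorname{dom}\Delta^2$, and it is regular at $-\nu$ if $f\perp E_\nu$. By (1.6), the same is true of
$$K_\lambda f=v-v(q_0)\,C_\lambda-\partial_Tv(q_0)\,Q_\lambda.\tag{5.3}$$
This function solves $(\Delta-\lambda)K_\lambda f=f$ and has zero $0$-jet.

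There is only one meromorphic family with these last two properties. Indeed, the leading Laurent coefficient at $\lambda=0$ of a difference of two such families would be a harmonic function with zero $0$-jet, and hence zero. The same argument shows that $K_\lambda f$ is regular at $0$. By uniqueness, we may use $R'_\lambda$ in place of $R_\lambda$ in (5.3). So $K_\lambda f$ is also regular at $-\nu$ if $f\perp E'_\nu$.

Now let $f=\Delta^nu$ and fix $\nu$. Since $f\perp E_\nu\cap E_\nu'$, there is a linear functional on $E_\nu+E'_\nu$ that equals pairing with $f$ on $E_\nu$ and vanishes on $E_\nu'$. Let $f_2\in E_\nu+E_\nu'$ represent it. Then $f-f_2\perp E_\nu$ and $f_2\perp E'_\nu$, so
$$K_\lambda f=K_\lambda(f-f_2)+K_\lambda f_2$$
is regular at $-\nu$. Hence $K_\lambda f$ is entire.

Write $K_\lambda f=\sum_{k\ge1}\lambda^{k-1}v_k$. Then $\Delta v_1=f$, $\Delta v_{k+1}=v_k$, and each $v_k$ has zero $0$-jet. So $\Delta^nv_n=\Delta^nu$ and $v_n$ has zero $(n-1)$-jet. This means that $v_n=u-T_nu$.

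It remains to estimate this coefficient. Let $r=e^{s(n)}\asymp n^d$, with $n$ large enough that $r\ge1$, and put $N=\|f\|+\|\Delta f\|$. By the eigenvalue count in (B), some circle $|\lambda|=r'$ with $r\le r'\le r+1$ has distance at least $c/r$ from all poles of $R_\lambda$. On this circle, (B), (5.2) and (1.6) give in turn
$$\|v\|_2\le crN,\qquad\|v\|\le cr^2N,\qquad|\partial_Tv(q_0)|\le cr^4N.$$
By Theorem 2.4, $\|C_\lambda\|\le1+\frac14\Phi(r')$ and $\|Q_\lambda\|\le\frac34\Phi(r')/r'$. Also $\Phi(r')\le c\Phi(r)$, since the Hadamard product shows that $\Phi'/\Phi$ is bounded on $[1,\infty)$. Thus $\|K_\lambda f\|\le cr^3\Phi(r)N$ on the circle. Cauchy's estimate and Theorem 3.3 give
$$\|v_n\|\le cr^4\,\Phi(r)r^{-n}N\le cn^{4d}\sqrt n\,M_n(1)N\le cn^{4d+1/2}\alpha_nN.$$
Finally, $4d+\frac12<10$. Q.E.D.

*Proof of Theorem 5.2:* Fix an obstruction $\psi$ and put $I_n(u)=(-\nu)^{-n}\int\psi\,\Delta^nu\,d\mu$. The Gauss–Green formula gives
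$$I_{n+1}(u)-I_n(u)=(-\nu)^{-n-1}\psi(q_0)\,c_{n2}.\tag{5.4}$$
The function $u-T_nu$ has zero $(n-1)$-jet, and $\Delta^nT_nu=0$. Applying (5.4) to this function, we get
$$I_n(u)=I_n(u-T_nu)=\int\psi\,(u-T_nu)\,d\mu.$$
So (5.1) is necessary, even without a growth condition.

Conversely, assume (5.1). By (5.4) for the obstruction constructed in Lemma 5.3, the series $\sum(-\lambda_2)^{-j}c_{j2}$ converges. By Theorem 4.1(b), $u_2=\sum c_{j2}P_{j2}$ is the sum of its own Taylor series. It therefore satisfies (5.1), and also $\|\Delta^nu_2\|=o(\lambda_2^n)$.

Hence $u_1=u-u_2$ satisfies (1.5) and (5.1), and all normal derivatives in its jet vanish. For every obstruction, $I_n(u_1)$ is then independent of $n$ by (5.4), and it tends to zero. So every $\Delta^nu_1$ is orthogonal to all obstructions. Lemma 5.4, (1.5) and $\alpha_n/\alpha_{n+1}\asymp n^d$ give $T_nu_1\to u_1$ uniformly. Thus $T_nu\to u$ uniformly.

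For sharpness, choose $\nu_0>0$ with $\Phi(-\nu_0)=0$, and let $\nu_k=5^k\nu_0$. Then $\Phi(-\nu_k)=0$ for all $k\geq0$. By (2.4) and (2.5), $\max_i\|U^{(i)}_{-\nu_k}\|$ grows by a factor of at most $5$ when $k$ increases by one. So $\|C_{-\nu_k}\|\le c\nu_k$. Put
$$u=\sum_{k\ge0}\frac{\nu_k}{\Phi(\nu_k)}\,C_{-\nu_k}.$$
Since $\Phi(\nu)\ge4\alpha_{n+3}\nu^{n+3}$, we may apply $\Delta^n$ term by term, and
$$\|\Delta^nu\|\le c\sum_k\frac{\nu_k^{n+2}}{\Phi(\nu_k)}\le\frac c{\alpha_{n+3}}=O(n^{3d}/\alpha_n).$$

Each $C_\lambda$ is the sum of its Taylor series and has $c_{j2}=0$ for all $j$. As above, it is therefore orthogonal to all obstructions. So $u$ satisfies (5.1).

The $n$th term of the Taylor series of $u$ at the point $q_1$ has absolute value $\sum_k\alpha_n\nu_k^{n+1}/\Phi(\nu_k)$. Lemma 3.1 at $s=\log\nu_k$, where $\sigma^2\asymp\nu_k^{1/d}$, gives $\max_n\alpha_n\nu_k^n/\Phi(\nu_k)\ge c\nu_k^{-1/2}$ for large $k$. So these terms are unbounded. Q.E.D.

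**Corollary 5.5.** *(a) If $\|\Delta^nu\|=o(\lambda_2^n)$, then $T_nu\to u$ uniformly. This fails with $O$ in place of $o$.*

*(b) The following are equivalent:*

- *$u$ is the sum of a series (4.1) in which $(|c_{j1}|+|c_{j3}|)^{1/j}=o(j^d)$ and $\sum(-\lambda_2)^{-j}c_{j2}$ converges;*
- *$u\in\operatorname{dom}\Delta^\infty$, $\|\Delta^nu\|^{1/n}=o(n^d)$, and (5.1) holds for every obstruction.*

*(c) For every $t>0$, the Neumann heat kernel $p_t(q_1,\cdot)$ is the uniform limit of its Taylor polynomials about $q_0$.*

*Proof:* (a) Condition (5.1) holds by Lemma 5.3. The counterexample is $\varphi$.

(b) The second condition implies the first by Theorem 5.2, its proof, and (1.6). Conversely, assume the first condition. Then Theorem 4.1(b) applies, so $u$ is the sum of its Taylor series and (5.1) holds. For $k=1,3$ we have $\|P_{jk}\|\le cA^j(j!)^{-d}$ for some $A$, and $|c_{jk}|\le c_\varepsilon\varepsilon^j(j!)^d$ for every $\varepsilon>0$. Since $\binom{j+n}{n}^d\le5^{j+n}$,
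$$\|\Delta^nu\|\le c'_\varepsilon(5\varepsilon)^n(n!)^d\sum_j(5A\varepsilon)^j+o(\lambda_2^n).$$
As $\varepsilon$ is arbitrarily small, this gives the growth condition.

(c) For $u=p_t(q_1,\cdot)$, the spectral theorem gives $\|\Delta^nu\|_2\le(2n/et)^n\|p_{t/2}(q_1,\cdot)\|_2$. Since $d>1$, (B) and Theorem 3.3 give (1.5). For any obstruction, $\int\psi\,\Delta^nu\,d\mu=(-\nu)^ne^{-t\nu}\psi(q_1)=0$. Q.E.D.

## §6. Expansions about junction points

Write $q_{01}$ for the point $F_0q_1=F_1q_0$ viewed as a boundary point of $F_0(SG)$, and $q_{10}$ for the same point viewed in $F_1(SG)$. The local derivatives are $\partial_nu(q_{ik})=\frac53\partial_n(u\circ F_i)(q_k)$ and $\partial_Tu(q_{ik})=5\,\partial_T(u\circ F_i)(q_k)$.

Lemma 5.1 of [NSTY] provides constants $Y_l$, with $Y_0=4$, such that every polynomial satisfies
$$\partial_Tu(q_{01})+\partial_Tu(q_{10})=\sum_{l\ge0}Y_l\,\partial_n\Delta^lu(q_{01}).\tag{6.1}$$
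Conjecture 5.2 of that paper is that $Y_j=O(\lambda_2^{-j})$. Assuming it, Theorem 5.3 there extends (6.1) to entire analytic functions. The next theorem makes that extension unconditional.

**Theorem 6.1.** *We have*
$$\sum_jY_j\lambda^j=\frac{4+\Phi(\lambda/5)}{\Pi(\lambda/5)},\qquad(-\lambda_2)^jY_j=\frac2{\lambda_2\,\Pi'(-\lambda_2)}+O(5^{-j}).$$

*Proof:* For $u=U^{(0)}_\lambda$, Lemmas 2.3 and 2.5 give
$$\partial_Tu(q_{01})=-\tfrac\lambda3(4+z_1),\qquad\partial_Tu(q_{10})=0,\qquad\partial_nu(q_{01})=-\tfrac\lambda3\Pi(\lambda/5).$$
Apply (6.1) to each $B^{(0)}_j$, multiply by $\lambda^j$, and sum as formal power series. This gives the first formula.

By Lemma 2.1, the only possible poles of this function in $|\lambda|\le5\lambda_2$ are simple poles at $-\lambda_2$ and $-5\lambda_2$. The function equals $(4+z_1)(1+\frac13z_1)/\Pi(\lambda)$, and $z_1=-6$ at $-\lambda_2$. So the residue there is $2/\Pi'(-\lambda_2)$, which gives the second formula. Q.E.D.

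The limit is approximately $-3.431$. This agrees with Table 5.1 of [NSTY], which begins with $-4$ and so lists $-Y_j$.

Finally, the same formulas prove the estimate (2.53) of [NSTY] for $n_j=\partial_nP_{j1}(q_1)$, which was observed there numerically.

**Proposition 6.2.** *For all $j\ge1$ we have $0<n_j\le3j\alpha_j$.*

*Proof:* By Lemma 2.5, $\sum n_j\lambda^j=\frac12\lambda\Pi(\lambda)$, and $\Pi$ has positive coefficients. By (2.2), $\Pi\preceq\frac32\Phi'$. Q.E.D.

## References

[Be] E. A. Bender, *Central and local limit theorems applied to asymptotic enumeration*, J. Combin. Theory Ser. A 15 (1973), 91–111.

[CQ] S. Cao and H. Qiu, *Higher order tangents and higher order Laplacians on Sierpinski gasket type fractals*, arXiv:1607.07544.

[DGV] G. Derfel, P. J. Grabner and F. Vogl, *Complex asymptotics of Poincaré functions and properties of Julia sets*, Math. Proc. Cambridge Philos. Soc. 145 (2008); arXiv:0704.3952.

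[DRS] J. L. DeGrado, L. G. Rogers and R. S. Strichartz, *Gradients of Laplacian eigenfunctions on the Sierpinski gasket*, Proc. Amer. Math. Soc. 137 (2009), 531–540.

[DSV] K. Dalrymple, R. S. Strichartz and J. P. Vinson, *Fractal differential equations on the Sierpinski gasket*, J. Fourier Anal. Appl. 5 (1999), 203–284.

[FO] P. Flajolet and A. M. Odlyzko, *Limit distributions for coefficients of iterates of polynomials with applications to combinatorial enumerations*, Math. Proc. Cambridge Philos. Soc. 96 (1984), 237–253.

[FS] M. Fukushima and T. Shima, *On a spectral analysis for the Sierpinski gasket*, Potential Anal. 1 (1992), 1–35.

[Ki] J. Kigami, *Analysis on Fractals*, Cambridge University Press, 2001.

[LOSS] C. Loring, W. J. Ogden, E. Sandine and R. S. Strichartz, *Polynomials on the Sierpinski gasket with respect to different Laplacians which are symmetric and self-similar*, J. Fractal Geom.; arXiv:1901.08713.

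[NSTY] J. Needleman, R. S. Strichartz, A. Teplyaev and P.-L. Yung, *Calculus on the Sierpinski gasket I: polynomials, exponentials and power series*, J. Funct. Anal. 215 (2004), 290–340. Numbering refers to arXiv:math/0312027.

[OST] K. A. Okoudjou, R. S. Strichartz and E. K. Tuley, *Orthogonal polynomials on the Sierpinski gasket*, arXiv:1110.1554.

[Ru] H.-J. Ruan, *The "hot spots" conjecture for the Sierpinski gasket*, Nonlinear Anal. 75 (2012), 469–476.

[S1] R. S. Strichartz, *Taylor approximations on Sierpinski gasket type fractals*, J. Funct. Anal. 174 (2000), 76–127.

[S2] R. S. Strichartz, *Differential Equations on Fractals: A Tutorial*, Princeton University Press, 2006.
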